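\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rows}{\operatorname{rows}}
\newcommand{\avn}[1]{\mathbf{Av}_n(#1)}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Fixed points of permutations avoiding a monotone pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limiting number and location of the fixed points of a random permutation that avoids a monotone pattern of any fixed length. For a decreasing pattern, the fixed points near the two ends converge to independent copies of an explicit random set. If the pattern is longer than $321$, the total number of fixed points has order $\sqrt n$ and is governed by the local time of a traceless Dyson Brownian bridge. For $4321$ its limit law is a scaled chi distribution with six degrees of freedom. For $12\cdots(d+1)$ the number of fixed points is asymptotically Binomial$(d,1/(2d))$.
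\end{abstract}

\maketitle

\section{Introduction}

A permutation $\tau$ of $[n]=\{1,\dots,n\}$ avoids a pattern $\sigma\in S_k$ if no $k$ of its entries appear in the same relative order as the entries of $\sigma$. We write $\avn{\sigma}$ for the set of such permutations. Throughout, $d\geq2$ is fixed and $\rho_d=(d+1)d\cdots21$.

The study of fixed points in these classes began with enumerative work on patterns of length three \cite{RSZ,EP}. Probabilistic results followed in \cite{MP}, and Hoffman, Rizzolo and Slivken found the limiting number and location of the fixed points for $123$ and $231$ in \cite{HRS2} and for $321$ in \cite{HRS3}. Later work treats local limits \cite{Borga,Pinsky} and measures biased by fixed points \cite{CP}, again for patterns of length three. For longer monotone patterns, limit laws for fixed points are known for involutions \cite{MRS,PR}, where their number can be read off the Robinson--Schensted shape. For uniform elements of $\avn{\rho_d}$, it is shown in \cite{HRS4} that the displacements $\tau(i)-i$, on the scale $\sqrt n$, converge to a traceless Dyson Brownian bridge. That scale is too coarse to detect the event $\tau(i)=i$, and we know of no earlier limit law for the fixed points when $d\ge3$.

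In this paper we extend the theorem of \cite{HRS3} to every decreasing pattern, and we also treat every increasing pattern. In place of plane trees we use a bijection of Pfannerer, Rubey and Westbury \cite{PRW} with walks in a Weyl chamber. Section \ref{bijection} describes the bijection and locates the fixed points in it. Section \ref{locallimit} gives the local limit of the walks, and Section \ref{fixedpoints} contains the proofs of the results stated below.

Two limiting objects appear. For the first, let $W=\{\lambda\in\Z^d:\lambda_1\ge\dots\ge\lambda_d\}$ and let $e_1,\dots,e_d$ be the standard basis. A starting point $\lambda^0\in\Z^d$ and \emph{letters} $(a_i,b_i)\in[d]^2$, $1\le i\le n$, determine a \emph{path} of length $n$ by
\[
\lambda^{i-1/2}=\lambda^{i-1}+e_{a_i},\qquad \lambda^i=\lambda^{i-1/2}-e_{b_i}.
\]
The path is an \emph{alternating walk} if it lies in $W$ at all integer and half-integer times. It has a \emph{hill} at $i$ if $a_i=b_i=l$ and $\lambda^{i-1}_l=0$ for some $l$. Put
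\[
D(\lambda)=\prod_{j<k}\frac{\lambda_j-\lambda_k+k-j}{k-j}.
\]
The \emph{dimension-biased walk} is the infinite alternating walk from $0$ whose up and down steps go from $\lambda$ to $\lambda\pm e_l$ with probability $D(\lambda\pm e_l)/(dD(\lambda))$. Let $\cH\subseteq\{1,2,\dots\}$ be its set of hills.

For the second, let $(Z_t)_{0\le t\le1}$ be a standard Brownian bridge in the space of traceless Hermitian $d\times d$ matrices with inner product $\Tr(AB)$. Let $\Lambda_1(t)\geq\dots\geq\Lambda_d(t)$ be its eigenvalues. Their total local time at zero is the random measure $L$ on $(0,1)$ given on compact intervals by the almost sure limit
\begin{equation}\label{Ldef}
L(I)=\lim_{\eta\downarrow0}\frac1{2\eta}\int_I\#\{l:|\Lambda_l(t)|\le\eta\}\,dt .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $F_n$ be the set of fixed points of a uniformly random element of $\avn{\rho_d}$, let $F_n'=\{n+1-i:i\in F_n\}$, and let $\cH'$ be an independent copy of $\cH$.
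\begin{enumerate}[(a)]
\item There is a constant $C=C(d)$ such that for all $1\le m\le n/2$,
\[
d_{TV}\Big(\big(F_n\cap[m],\,F_n'\cap[m]\big),\ \big(\cH\cap[m],\,\cH'\cap[m]\big)\Big)\le \frac{Cm}{n}.
\]
\item In the space of finite measures on $[0,1]$ with the weak topology,
\[
\sqrt{\frac{2d^3}{n}}\sum_{i\in F_n}\delta_{i/n}\dto L ,
\]
and every moment of the total mass converges.
\item If $d=2$, then almost surely $\cH$ is finite and $L=0$. If $d\ge3$, then almost surely $\cH$ is infinite and $L\neq0$.
\end{enumerate}
\end{theorem}

The closest earlier result concerns the case $d=2$.

\begin{theorem}[{\cite[Theorem 1]{HRS3}}]\label{old}
For $d=2$, the pair $(F_n\cap[\lfloor n/2\rfloor],F_n'\cap[\lceil n/2\rceil])$ converges in distribution to two independent copies of $\{X_1+\dots+X_k:1\le k\le M,\ X_k=1\}$. Here $M,X_1,X_2,\dots$ are independent, $\P(M=k)=2^{-k-1}$ for $k\ge0$, and $\P(X_i=k)=\frac1k\binom{2k-2}{k-1}2^{1-2k}$ for $k\geq1$.
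\end{theorem}

The proof of Theorem \ref{main}(c) recovers this convergence, with the limit written as $(\cH,\cH')$ and with a total variation error $O(n^{-1/3})$. For longer patterns the fixed points are no longer confined to the ends, and their mean distribution is an arcsine law.

\begin{corollary}\label{mean}
For $0\le t\le1$ we have $n^{-1/2}\,\E|F_n\cap[1,tn]|\to \frac{2c_d}{\pi}\arcsin\sqrt t$, where
\[
c_d=\frac{\sqrt\pi}{2d\sqrt{d-1}}\sum_{j=0}^{d-1}\binom d{j+1}\binom{2j}{j}\left(\frac{-d}{2(d-1)}\right)^{j}.
\]
If $d\ge3$, then $c_d>0$ and $\E|F_n|\sim c_d\sqrt n$.
\end{corollary}

In the first new case we can compute the whole limit law.

\begin{theorem}\label{chi}
If $F_n$ is the set of fixed points of a uniformly random element of $\avn{4321}$, then $6|F_n|/\sqrt n$ converges, in distribution and with all moments, to the law with density $\frac18x^5e^{-x^2/2}$ on $(0,\infty)$.
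\end{theorem}

The same bijection handles increasing patterns. Let $G=2\Lambda(1/2)$, which is the spectrum of a traceless GUE matrix. The case $d=2$ of the next theorem is in \cite{HRS2}.

\begin{theorem}\label{increasing}
Let $\xi_1,\dots,\xi_d$ be independent Bernoulli$(1/(2d))$ variables, independent of $G$. If $\pi_n$ is a uniformly random element of $\avn{12\cdots(d+1)}$, then, as finite measures on $\R$,
\[
\sum_{i:\,\pi_n(i)=i}\delta_{(i-n/2)/\sqrt{dn/8}}\dto\sum_{l=1}^d\xi_l\,\delta_{G_l}.
\]
In particular the number of fixed points converges in distribution to Binomial$(d,1/(2d))$.
\end{theorem}

Vatter's problem survey \cite{Vatter} discusses the limiting proportion of derangements in a permutation class. Theorems \ref{main} and \ref{increasing} give this proportion for the longer monotone patterns.

\begin{corollary}
For $d\geq 3$, the proportion of derangements tends to $0$ in $\avn{\rho_d}$ and to $(1-\frac1{2d})^d$ in $\avn{12\cdots(d+1)}$.
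\end{corollary}

\section{A bijection between alternating walks and $\avn{\rho_d}$}\label{bijection}

Alternating walks from $0$ are the alternating tableaux of Stembridge \cite{Stem}. Up to conventions, the bijection below is that of \cite[Theorem 5.4]{PRW}. We derive it from Fomin's growth diagrams, because we need information away from the diagonal as well as on it.

Draw $\tau\in S_n$ in $[0,n]^2$ by placing a point in each unit cell whose northeast corner is $(i,\tau(i))$. We name cells by their northeast corners. For a lattice point $(x,y)$, let $\alpha(x,y)$ be the Robinson--Schensted shape of the points with $i\le x$ and $\tau(i)>y$. Let $\beta(x,y)$ be the shape of the points with $i>x$ and $\tau(i)\le y$. The number of rows of a shape is the length of the longest decreasing subsequence. Subscripts $SW,SE,NW,NE$ denote values at the corners of a cell.

We use two standard facts about growth diagrams; see \cite[Section 2]{Kratt}. Our diagrams grow from the northwest corner, so the usual local rules are transposed.
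\begin{enumerate}
\item[(G1)] Fix a lattice path of east and north steps from $(0,0)$ to $(n,n)$. Consider the placements of points in the cells northwest of it, with at most one point in each row and column. Reading $\alpha$ along the lattice path is a bijection from these placements to the sequences of partitions that start and end at $\emptyset$, gain at most one box at each east step, and lose at most one box at each north step. A step changes the partition exactly when the corresponding column or row is occupied.
\item[(G2)] A cell contains a point if and only if $\alpha_{SW}=\alpha_{NE}$ and $\alpha_{SE}$ is $\alpha_{SW}$ with a box added in column $1$. If $\alpha_{SW}=\alpha_{NE}$ and $\alpha_{SE}$ is $\alpha_{SW}$ with a box added in column $c+1\ge2$, then $\alpha_{NW}$ is $\alpha_{SW}$ with a box removed from column $c$.
\end{enumerate}
Rotation by $180^\circ$ preserves shapes, so the rotated statements hold for $\beta$.

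The pairs of partitions with $\rows(\alpha)+\rows(\beta)\le d$ are in bijection with $W$ through
\[
(\alpha,\beta)\mapsto(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1).
\]
Decreasing subsequences northwest and southeast of a lattice point can be concatenated. Hence for $\tau\in\avn{\rho_d}$ the pair $(\alpha(x,y),\beta(x,y))$ always defines an element $w(x,y)\in W$. When $x$ increases by one, either $\alpha$ gains a box or $\beta$ loses a box, so one coordinate of $w$ increases by one. Likewise, when $y$ increases by one, one coordinate of $w$ decreases by one.

\begin{lemma}\label{cell}
Let $\tau\in\avn{\rho_d}$ and consider any cell.
\begin{enumerate}[(i)]
\item The cell contains a point if and only if $w_{SW}=w_{NE}$ and $w_{SE}$ is obtained from $w_{SW}$ by raising a zero coordinate.
\item If the coordinates of $w_{SW}$ are distinct, then $w_{SE}+w_{NW}=w_{SW}+w_{NE}$.
\end{enumerate}
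\end{lemma}

Part (ii) is an instance of van Leeuwen's local rule \cite{vL}, which is also used in \cite{PRW}.

\begin{proof}
Part (i) restates the first sentence of (G2). For (ii), write $w_{SW}=\lambda$, $w_{SE}=\lambda+e_a$, $w_{NW}=\lambda-e_b$ and
\[
w_{NE}=\lambda+e_a-e_{b'}=\lambda-e_b+e_{a'}.
\]
We must show that $b'=b$. Since $e_a+e_b=e_{a'}+e_{b'}$, the only case to examine is $b'=a$, that is, $w_{NE}=\lambda$.

If $\lambda_a=c>0$, then (G2) for $\alpha$ gives $\lambda_b=c$. If $\lambda_a=0$, the cell contains a point, and (G2) for $\beta$ gives $\lambda_b=0$. Symmetrically, $\lambda_b\le0$ implies $\lambda_a=\lambda_b$. The remaining possibility is $\lambda_a<0<\lambda_b$. Then the point in the row of the cell lies to its west, since $\alpha_{NW}\ne\alpha_{SW}$. This forces $\alpha_{NE}\neq\alpha_{SE}$, which is impossible because $w_{NE}$ and $w_{SE}$ differ only in a nonpositive coordinate. So $\lambda_a=\lambda_b$, and distinctness gives $b=a=b'$.
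\end{proof}

\begin{lemma}\label{bij}
Setting $\lambda^i=w(i,i)$ and $\lambda^{i-1/2}=w(i,i-1)$ defines a bijection from $\avn{\rho_d}$ to the alternating walks of length $n$ from $0$ to $0$. The fixed points of the permutation are exactly the hills of the walk.
\end{lemma}

\begin{proof}
Apply (G1) on both sides of the staircase $(0,0),(1,0),(1,1),\dots,(n,n)$. The two placements form a permutation if and only if every step changes exactly one of $\alpha$ and $\beta$. The pairs of sequences that have this property, and satisfy $\rows(\alpha)+\rows(\beta)\le d$ at each vertex of the staircase, are exactly the alternating walks from $0$ to $0$.

It remains to see that this inequality forces $\tau$ to avoid $\rho_d$. A decreasing subsequence consists of points on or above the diagonal followed by points strictly below it. Let $i$ be the position of the last point of the first kind and $j$ the value of the first point of the second kind, each taken to be $0$ if there is no such point. Then $(\max(i,j),\max(i-1,j))$ is a vertex of the staircase. The points of the first kind lie to its northwest and those of the second kind to its southeast, so there are at most $d$ in all.

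The statement about hills is Lemma \ref{cell}(i) for the cell $(i,i)$.
\end{proof}

For example, when $d=3$ the permutation $321$ corresponds to the walk
\[
(0,0,0),\ (1,0,0),\ (1,0,-1),\ (1,1,-1),\ (1,0,-1),\ (1,0,0),\ (0,0,0),
\]
whose only hill is at $2$. Reversing an alternating walk of length $n$ gives an alternating walk, and sends a hill at $i$ to a hill at $n+1-i$.

\section{The local limit theorem}\label{locallimit}

From now on, constants may depend on $d$. Let $p_m(\lambda,\mu)$ be $d^{-2m}$ times the number of alternating walks of length $m$ from $\lambda$ to $\mu$. This is symmetric in $\lambda$ and $\mu$. Write $p_m=p_m(0,0)$.

The irreducible characters $\chi_\lambda$ of the unitary group $U(d)$ are indexed by $W$, and $\chi_\lambda$ has dimension $D(\lambda)$. Pieri's rule states that
\[
\Tr U\cdot\chi_\lambda(U)=\sum_l\chi_{\lambda+e_l}(U),\qquad \overline{\Tr U}\cdot\chi_\lambda(U)=\sum_l\chi_{\lambda-e_l}(U),
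\]
where terms indexed outside $W$ are omitted. At $U=I$ it shows that the dimension-biased walk is well defined. (Walks of this kind go back to Biane \cite{Biane}.) By telescoping, that walk begins with a given alternating walk of length $m$ from $0$ to $\lambda$ with probability $d^{-2m}D(\lambda)$.

Let $\varphi(U)=|\Tr U|^2/d^2\in[0,1]$. Pieri's rule, orthogonality of characters, and the bound $|\chi_\lambda|\le D(\lambda)$ give
\begin{equation}\label{char}
p_m(\lambda,\mu)=\int_{U(d)}\varphi^m\chi_\lambda\overline{\chi_\mu}\,dU\le D(\lambda)D(\mu)\,p_m .
\end{equation}
For $\lambda=\mu=0$ the equality is Rains' formula for the number of permutations avoiding $\rho_d$ \cite{Rains}.

Let $V=\{x\in\R^d:\sum_l x_l=0\}$, $\cC=\{x\in V:x_1>\dots>x_d\}$ and $W_0=W\cap V$. Put
\[
\Delta(x)=\prod_{j<k}(x_j-x_k),\qquad g_t(x)=\Delta(x)e^{-|x|^2/2t},\qquad \sigma_m=\sqrt{2m/d},
\]
and let $N=\binom d2$ and $\gamma=(d-1+N)/2$. Estimates like the following hold for general walks in cones \cite{DW}, and the last one is due to Regev \cite{Regev}. In our setting there is a short direct proof.

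\begin{lemma}\label{lclt}
There are constants $\kappa,C>0$ such that
\[
\lim_{m\to\infty}\sup_{\lambda\in W_0}\big|m^\gamma p_m(0,\lambda)-\kappa g_1(\lambda/\sigma_m)\big|=0
\quad\text{and}\quad p_m(0,\lambda)\le Cm^{-\gamma}e^{-|\lambda|/\sqrt m}
\]
for all $m\ge1$ and $\lambda\in W_0$. Moreover $p_m\asymp m^{-(d^2-1)/2}$.
\end{lemma}

\begin{proof}
By Weyl's character formula, the coefficient of $\chi_\lambda$ in a symmetric Laurent polynomial $f(z)$ is the coefficient of $z^\lambda$ in $f(z)\prod_{j<k}(1-z_k/z_j)$. Let $\psi(\zeta)=d^{-2}\sum_{j,k}e^{\zeta_j-\zeta_k}$. For any $\xi\in V$, with $\zeta=\xi+\ii\theta$, we obtain
\[
p_m(0,\lambda)=\frac1{(2\pi)^{d-1}}\int_{[-\pi,\pi]^{d-1}\times\{0\}}\psi(\zeta)^m\prod_{j<k}\big(1-e^{\zeta_k-\zeta_j}\big)\,e^{-\langle\lambda,\zeta\rangle}\,d\theta .
\]
On this domain $0\le\psi(\ii\theta)\le1-c|\theta|^2$. Since $\nabla\psi(0)=0$, for $|\xi|\le1$ we have
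\[
|\psi(\zeta)|\le\psi(\ii\theta)+C|\xi|(|\xi|+|\theta|)\le\exp(C'|\xi|^2-c'|\theta|^2).
\]
The product has modulus at most $C(|\xi|+|\theta|)^N$. Taking $\xi=\lambda/(|\lambda|\sqrt m)$, or $\xi=0$ if $\lambda=0$, proves the upper bound.

Now take $\xi=0$ and $\theta=u/\sigma_m$, and let $\bar u$ be the projection of $u$ on $V$. Then $\psi(\ii\theta)^m\to e^{-|\bar u|^2/2}$, and $\sigma_m^N$ times the product tends to $\ii^N\Delta(\bar u)$. By dominated convergence, $m^\gamma p_m(0,\lambda)$ differs by a uniform $o(1)$ from a fixed positive multiple of
\[
\int_V\ii^N\Delta(u)e^{-|u|^2/2}e^{-\ii\langle u,\lambda/\sigma_m\rangle}\,du=(2\pi)^{(d-1)/2}g_1(\lambda/\sigma_m).
\]
This equality is Hecke's identity for the homogeneous harmonic polynomial $\Delta$. The estimate for $p_m$ now follows from $p_m=\sum_\lambda p_{\lfloor m/2\rfloor}(0,\lambda)p_{\lceil m/2\rceil}(0,\lambda)$.
\end{proof}

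We call a uniformly random alternating walk of length $n$ from $0$ to $0$ a \emph{uniform bridge}.

\begin{lemma}\label{local}
For $m\le n/2$, the initial segments of length $m$ of a uniform bridge and of its reversal are jointly within total variation distance $Cm/n$ of the initial segments of two independent dimension-biased walks.
\end{lemma}

\begin{proof}
We may assume $1\le m\le n/4$. Take two walks of length $m$ from $0$, ending at $\lambda$ and $\mu$. By \eqref{char}, they are the two segments with probability
\[
d^{-4m}\,\frac{p_{n-2m}(\lambda,\mu)}{p_n}\le d^{-2m}D(\lambda)\cdot d^{-2m}D(\mu)\cdot\frac{p_{n-2m}}{p_n}.
\]
So the distance is at most $p_{n-2m}/p_n-1$. Let $k=\lfloor n/4\rfloor$. Since $n-2m\ge 2k$ and $\varphi^k(1-\varphi)\le1/k$,
\[
p_{n-2m}-p_n\le2m\int\varphi^{2k}(1-\varphi)\,dU\le\frac{2m}{k}\,p_k\le\frac{Cm}{n}\,p_n .\qedhere
\]
\end{proof}

To study the middle of the bridge we compare it with a \emph{free path} $(S^i)$, whose letters are independent and uniform on $[d]^2$. Write $\E_\lambda$ when $S^0=\lambda$. If $\Phi\ge0$ is a function of the part of the bridge between the integer times $r\le s$, then counting walks gives
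\begin{equation}\label{transfer}
\E\Phi=\frac1{p_n}\sum_{\lambda\in W_0}p_r(0,\lambda)\,\E_\lambda\Big[\Phi\,\cf_{\{S\text{ stays in }W\text{ up to time }s-r\}}\,p_{n-s}(0,S^{s-r})\Big].
\end{equation}

The process $\Lambda$ has a similar description. The ranked eigenvalues of Hermitian Brownian motion from $0$ have density proportional to $\Delta(x)^2e^{-|x|^2/2t}$ at time $t$. They evolve as the Doob transform by $\Delta$ of Brownian motion killed when two coordinates meet \cite{Dyson,Grabiner}. Removing the trace, which is independent of the rest, gives the same statement in $V$. On $[0,1-\epsilon]$ the matrix bridge has density proportional to $\exp(-\Tr Z_{1-\epsilon}^2/2\epsilon)$ with respect to the matrix Brownian motion. Hence the law of $\Lambda$ on $[\epsilon,1-\epsilon]$ has density proportional to
\begin{equation}\label{dyson}
g_\epsilon(B_\epsilon)\,\cf_{\{B\text{ stays in }\cC\}}\,g_\epsilon(B_{1-\epsilon})
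\end{equation}
with respect to standard Brownian motion $B$ in $V$ started at time $\epsilon$ from Lebesgue measure. In particular, the limits \eqref{Ldef} exist and define a measure without atoms, because this is true for $B$.

The next lemma is the counterpart for our walks of the scaling limit in \cite{HRS4}. Let $X_n(t)=\lambda^{\lfloor nt\rfloor}/\sigma_n$, where $(\lambda^i)$ is a uniform bridge.

\begin{lemma}\label{middle}
Fix $0<\epsilon<1/2$ and let $r=\lfloor\epsilon n\rfloor$. For large $n$, the part of the bridge between times $r$ and $n-r$ has density at most $C_\epsilon$ with respect to a free path with an independent random starting point. Moreover $X_n\dto\Lambda$ uniformly on $[\epsilon,1-\epsilon]$.
\end{lemma}

\begin{proof}
Start the free path from the law on $W_0$ proportional to $e^{-|\lambda|/\sqrt n}$. The normalizing constant has order $n^{(d-1)/2}$, and $2\gamma-(d-1)/2=(d^2-1)/2$. So \eqref{transfer} and Lemma \ref{lclt} give the bound on the density.

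A step $e_a-e_b$ has covariance $2/d$ times the identity on $V$. By Donsker's theorem the rescaled free path converges to a standard Brownian motion $B$ on $[\epsilon,1-\epsilon]$, whose initial density $q$ is positive and continuous on $\cC$. Realize this convergence almost surely. Almost surely $B$ either stays in $\cC$ or leaves its closure, so the indicators in \eqref{transfer} converge. By Lemma \ref{lclt}, the density is a deterministic multiple of a variable that converges boundedly to \eqref{dyson} divided by $q(B_\epsilon)$. Since the densities have mean one, the deterministic factors converge too. This proves the second claim.
\end{proof}

\section{Application to fixed points}\label{fixedpoints}

\subsection{Decreasing patterns}
By Lemma \ref{bij} we may take $F_n$ to be the set of hills of a uniform bridge. We first count the hills of a free path.

\begin{lemma}\label{free}
Let $h(j)$ be the number of hills of a free path in $[j]$. Uniformly in the starting point, for all positive integers $k$, $K$ and $j\le n$, we have $\|h(j)\|_k\le C_k\sqrt j$ and
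\[
\Big\|d^2h(j)-\frac1{2K+1}\sum_{i=0}^{j-1}\#\{l:|S^i_l|\le K\}\Big\|_2\le C\big(K+K^{1/2}n^{1/4}\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat the hills made by one coordinate $s_i=S^i_l$. This is a lazy simple random walk that moves in each direction with probability $v=(d-1)/d^2$. Thus $\P(s_i=y)\le C(i+1)^{-1/2}$ for all $y$ and all starting points. By the Markov property, $A_j=\#\{0\le i<j:s_i=0\}$ satisfies $\E A_j^k\le k!(C\sqrt j)^k$, which gives the first bound.

The number of hills made by this coordinate in $[j]$, minus $A_j/d^2$, is a martingale with variance at most $\E A_j\le C\sqrt n$. So it remains to approximate $A_j$. The function
\[
f(x)=\frac1{2K+1}\sum_{|y|\le K}|x-y|-|x|
\]
is $2$-Lipschitz, is bounded by $K$, and vanishes for $|x|\ge K$. Computing its second difference shows that
\[
f(s_j)-f(s_0)-2v\Big(\frac{\#\{0\le i<j:|s_i|\le K\}}{2K+1}-A_j\Big)
\]
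is a martingale. Its increment from $i$ to $i+1$ is bounded by an absolute constant and vanishes unless $|s_i|\le K$. Its variance is therefore at most $CK\sqrt n$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Part (a) follows from Lemmas \ref{bij} and \ref{local}. For (b), denote the measure in the statement by $\nu_n$, and note that $\sqrt{2d^3/n}=d^2\sigma_n/n$.

We begin with moment bounds. Let $1\le r\le s\le\min(2r,3n/4)$. By \eqref{char} and Lemma \ref{lclt},
\[
p_{n-s}(0,\mu)/p_n\le CD(\mu)\le C'r^{N/2}(1+|\mu|/\sqrt r)^N .
\]
Insert this in \eqref{transfer} and drop the indicator. The Cauchy--Schwarz inequality and Lemmas \ref{lclt} and \ref{free} give
\[
\E|F_n\cap(r,s]|^k\le C_kr^{k/2}\sum_{\lambda\in W_0}r^{-(d-1)/2}e^{-|\lambda|/\sqrt r}(1+|\lambda|/\sqrt r)^N\le C_k'r^{k/2}.
\]
Summing over dyadic blocks with Minkowski's inequality, and using reversal, we get
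\begin{equation}\label{ends}
\big\||F_n\cap[m]|\big\|_k=\big\||F'_n\cap[m]|\big\|_k\le C_k\sqrt m\qquad(m\le3n/4).
\end{equation}
In particular the total mass of $\nu_n$ is bounded in every $L^k$.

Next let $I=(t,t']\subset[\epsilon,1-\epsilon]$ and $0<\eta\le1$. For a function $x$ with values in $V$ put
\[
O_\eta(x;I)=\frac1{2\eta}\int_I\#\{l:|x_l(u)|\le\eta\}\,du.
\]
Apply Lemma \ref{free} with $K=\lfloor\eta\sigma_n\rfloor$, and transfer the result to the bridge by the density bound of Lemma \ref{middle}. This gives
\begin{equation}\label{approx}
\limsup_{n\to\infty}\|\nu_n(I)-O_\eta(X_n;I)\|_2\le C_\epsilon\sqrt\eta .
\end{equation}
The functional $O_\eta(\cdot\,;I)$ is bounded. It is almost surely continuous at $\Lambda$, whose coordinates spend no time at $\pm\eta$. Hence $O_\eta(X_n;I)\dto O_\eta(\Lambda;I)$, jointly for finitely many intervals. Letting $\eta\to0$ and using \eqref{Ldef} and \eqref{approx}, we obtain $\nu_n(I)\dto L(I)$, again jointly.

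By Fatou's lemma $L$ has finite total mass. By \eqref{ends}, the expected mass of $\nu_n$ outside $(\epsilon,1-\epsilon]$ is at most $C\sqrt\epsilon$ for large $n$. Approximating a continuous function $f$ by step functions now gives $\int f\,d\nu_n\dto\int f\,dL$, so $\nu_n\dto L$. The moments converge by uniform integrability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
Let $\varrho$ be the density of the measure $\E\sum_l\delta_{G_l}$. Up to a positive constant, $\varrho(y)$ is the integral of $\Delta(x)^2e^{-|x|^2/2}$ over $\{x\in V:x_1=y\}$. So $\varrho$ is continuous, and $\varrho(0)>0$ when $d\ge3$. The vector $\Lambda(t)$ has the law of $\sqrt{t(1-t)}\,G$. By uniform integrability and \eqref{approx},
\begin{equation}\label{EL}
\E L(I)=\lim_{n\to\infty}\E\nu_n(I)=\lim_{\eta\to0}\E O_\eta(\Lambda;I)=\varrho(0)\int_I\frac{dt}{\sqrt{t(1-t)}} .
\end{equation}
By \eqref{ends}, the resulting formula for $\lim\E\nu_n(I)$ extends to intervals that reach $0$ or $1$. This proves the corollary with $c_d=\pi\varrho(0)/\sqrt{2d^3}$.

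To evaluate $\varrho(0)$, let $A$ be a $d\times d$ GUE matrix with standard normal diagonal entries. It is classical (see \cite{HT}) that
\[
\E\Tr e^{\ii uA}=e^{-u^2/2}\sum_{j=0}^{d-1}\binom d{j+1}\frac{(-u^2)^j}{j!}.
\]
The traceless part of $A$ has spectrum distributed as $G$, and it is independent of $\Tr A/d$, which is normal with variance $1/d$. The Fourier transform of $\varrho$ is therefore the last display multiplied by $e^{u^2/2d}$. Fourier inversion gives
\[
\varrho(0)=\sqrt{\frac d{2\pi(d-1)}}\ \sum_{j=0}^{d-1}\binom d{j+1}\binom{2j}j\Big(\frac{-d}{2(d-1)}\Big)^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose $d=2$. Then $\Lambda_1=-\Lambda_2>0$ on $(0,1)$, so $L=0$. A hill at $i$ requires $\lambda^{i-1}=0$, and therefore
\[
\P(i\in\cH)=\frac{p_{i-1}}4\le Ci^{-3/2},\qquad \P(i\in F_n)=\frac{p_{i-1}p_{n-i}}{4p_n}\le C\min(i,n+1-i)^{-3/2}.
\]
Thus $\cH$ is finite. Together with (a), these bounds put the pair in Theorem \ref{old} within total variation distance $C(m/n+m^{-1/2})$ of $(\cH,\cH')$. For $m=\lfloor n^{2/3}\rfloor$ this is $O(n^{-1/3})$.

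Suppose $d\ge3$. Define $\tilde L$ as in \eqref{Ldef}, with traceless Hermitian Brownian motion in place of $Z$. The two matrix processes have equivalent laws on $[0,1/2]$. By scaling, $\P(\tilde L((0,t])>0)$ does not depend on $t$, and by \eqref{EL} it is positive. Letting $t\downarrow0$, Blumenthal's zero--one law shows that it equals one. So $L((0,\epsilon])>0$ almost surely for every $\epsilon>0$. By (a) and (b), for every $k$ and every $\epsilon<1/2$,
\[
\P(|\cH|\ge k)\ge\liminf_{n\to\infty}\P\big(|F_n\cap[1,\epsilon n]|\ge k\big)-C\epsilon=1-C\epsilon .
\]
Hence $\cH$ is almost surely infinite.
\end{proof}

\subsection{The pattern $4321$}
When $d=3$ the chamber $\cC$ is a planar wedge, and $L$ is a local time on its bisector $\{x_2=0\}$. The walls and the bisector are mirrors of the reflection group $G_2$. We use this symmetry to solve the heat equation with killing on the bisector. The method is adapted from the Bethe ansatz for delta potentials on root systems, due to Gaudin \cite{Gaudin} and Gutkin \cite{Gutkin}.

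\begin{proof}[Proof of Theorem \ref{chi}]
Define unit vectors $m_1,m_2,m_3\in V$ by
\[
\big(\langle x,m_1\rangle,\langle x,m_2\rangle,\langle x,m_3\rangle\big)=\sqrt{3/2}\,(x_1,x_2,-x_3).
\]
Let $\ell$ be the local time at zero of $\langle\Lambda,m_2\rangle$, normalized as an occupation density. Since $\Lambda_1>0>\Lambda_3$ on $(0,1)$, we have $L=\sqrt{3/2}\,\ell$. By Theorem \ref{main}(b), $6|F_n|/\sqrt n$ converges, with all moments, to the total mass $\ell_*$ of $\ell$. We compute $\E e^{-c\ell_*}$ for $c>0$.

\emph{Step 1: a solution of the heat equation.}
Let $\cK=\{x\in V:x_1\ge x_2\ge0\}$, a wedge of angle $\pi/6$. Put
\[
u_0(t,x)=t^{-4}g_t(x),\qquad R_jf(x)=f(x)-c\int_0^\infty e^{-cr}f(x+rm_j)\,dr,\qquad u_c=R_1R_2R_3u_0 .
\]
Both $u_0$ and $u_c$ solve $\partial_tu=\frac12\nabla^2u$ on $V$. They and their derivatives are bounded for $t$ in compact subsets of $(0,\infty)$. The operators $R_j$ commute, and $(\partial_j-c)R_j=\partial_j$, where $\partial_j$ is the derivative along $m_j$.

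Reflection in $\{x_1=x_2\}$ exchanges $m_1$ and $m_2$, fixes $m_3$, and changes the sign of $u_0$. So it changes the sign of $u_c$. Reflection in $\{x_2=0\}$ is $x\mapsto(-x_3,-x_2,-x_1)$. It exchanges $m_1$ and $m_3$ and preserves $u_0$, so it preserves $R_1R_3u_0$. Since $(\partial_2-c)u_c=\partial_2R_1R_3u_0$, we conclude that
\begin{equation}\label{bc}
u_c=0\ \text{ on }\{x_1=x_2\},\qquad \partial_2u_c=cu_c\ \text{ on }\{x_2=0\}.
\end{equation}

Let $P_j(t,x)$ be the term of degree $j$ in the Taylor expansion of $u_c(t,\cdot)$ at $0$. Suppose all lower terms vanish for every $t$. By the heat equation and \eqref{bc}, $P_j$ is then harmonic, vanishes on the first line, and has zero normal derivative on the second. In polar coordinates measured from the first line, it is a multiple of $r^j\sin j\theta$, and it is zero unless $\cos(j\pi/6)=0$. Applying this for $j=0,1,2,3$ in turn gives
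\begin{equation}\label{taylor}
u_c(t,x)=A(t)\Delta(x)+O(|x|^4),
\end{equation}
uniformly for $t\in[1/2,1]$, with $A$ continuous.

\emph{Step 2: $\E e^{-c\ell_*}=A(1)$.}
For $x$ in the closure of $\cC$, let $\hat x\in\cK$ be $x$ or its reflection in $\{x_2=0\}$. Let $B$ be a Brownian motion started in $\cC$ at time $\epsilon$, and let $\ell^B_t$ be the local time of $\langle B,m_2\rangle$ at zero. By Tanaka's formula, $\hat B$ is a Brownian motion plus $m_2\ell^B$. By It\^o's formula and \eqref{bc}, the processes
\[
e^{-c\ell^B_t}u_c(1-t,\hat B_t)\quad\text{and}\quad u_0(1-t,B_t),\qquad \epsilon\le t\le1-\epsilon,
\]
stopped when $B$ leaves $\cC$, are bounded martingales that vanish on exit. Let $v=u_c/u_0$. From \eqref{dyson} we obtain
\begin{equation}\label{mart}
\E\Big[e^{-c\ell([\epsilon,1-\epsilon])}\,v\big(\epsilon,\hat\Lambda(1-\epsilon)\big)\Big]=\E\, v\big(1-\epsilon,\hat\Lambda(\epsilon)\big).
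\end{equation}

The density of $\hat\Lambda(t)$ on $\cK$ is $b\,u_0(t,x)u_0(1-t,x)$, where $1/b=\int_\cK\Delta(y)g_1(y)\,dy$. Substituting $x=\sqrt\epsilon\,y$, the right side of \eqref{mart} becomes
\[
b\int_\cK\epsilon^{-3/2}u_c(1-\epsilon,\sqrt\epsilon\,y)\,g_1(y)\,dy,
\]
which tends to $A(1)$ as $\epsilon\to0$ by \eqref{taylor}. The same substitution, with $u_c(\epsilon,\sqrt\epsilon\,y)=\epsilon^{-5/2}u_{c\sqrt\epsilon}(1,y)$, gives
\begin{equation}\label{err}
\E\big|v(\epsilon,\hat\Lambda(1-\epsilon))-1\big|\le C\int_\cK\big|u_{c\sqrt\epsilon}(1,y)-u_0(1,y)\big|\,\Delta(y)\,dy .
\end{equation}
If $y\in\cK$ and $z=\sum r_jm_j$ with $r_j\ge0$, then $\langle y,z\rangle\ge0$ and $|z|\ge\langle z,m_3\rangle\ge\frac12\sum r_j$. Hence
\[
|u_0(1,y+z)|\le Ce^{-|y|^2/4}e^{-(\sum r_j)^2/16}.
\]
Expanding the product $R_1R_2R_3$ now bounds the difference in \eqref{err} by $C_c\sqrt\epsilon\,e^{-|y|^2/4}$. So \eqref{err} tends to zero, and the left side of \eqref{mart} tends to $\E e^{-c\ell_*}$.

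\emph{Step 3: evaluation of $A(1)$.}
By Hecke's identity, $u_0(1,x)$ is a constant multiple of $\int_V g_1(k)e^{\ii\langle k,x\rangle}dk$. The operator $R_j$ multiplies $e^{\ii\langle k,x\rangle}$ by $k_{(j)}/(k_{(j)}+\ii c)$, where $k_{(j)}=\langle k,m_j\rangle$. Apply the differential operator $\Delta(\nabla)$ to $u_c(1,\cdot)$ and to $u_0(1,\cdot)$ at $0$, and take the ratio. This gives
\[
A(1)=\E\prod_{j=1}^3\frac{k_{(j)}}{k_{(j)}+\ii c}
=\E\Big[\Big(1-\frac{\ii c}{y_1}\Big)\Big(1-\frac{\ii c}{y_2}\Big)\Big(1+\frac{\ii c}{y_3}\Big)\prod_{j=1}^3\frac{y_j^2}{y_j^2+c^2}\Big],
\]
where $k$ has density proportional to $\Delta(k)^2e^{-|k|^2/2}$ on $V$ and $y=\sqrt{3/2}\,k$. The law of $y$ is invariant under permutations and under $y\mapsto-y$. Averaging over these symmetries replaces the product of the first three factors by $1$, because the odd terms cancel and $\sum_{i<j}(y_iy_j)^{-1}=0$ on $V$.

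Write $y_j=r\cos(\theta+2\pi j/3)$ with $r=|k|$. Then $r$ and $\theta$ are independent, with densities $r^7e^{-r^2/2}/48$ and $\sin^2(3\theta)/\pi$. We have $y_1y_2y_3=\frac14r^3\cos3\theta$ and $\sum_{i<j}y_iy_j=-\frac34r^2$. If $c=r\sinh a$, then
\[
\prod_j(y_j^2+c^2)=\Big|\prod_j(y_j+\ii c)\Big|^2=\frac{r^6}{16}\big(\cos^23\theta+\sinh^23a\big).
\]
From $\int_0^{2\pi}(\cos^2\phi+s^2)^{-1}d\phi=2\pi/(s\sqrt{1+s^2})$ we find
\[
\frac1\pi\int_0^{2\pi}\frac{\sin^2\phi\,\cos^2\phi}{\cos^2\phi+s^2}\,d\phi=\big(\sqrt{1+s^2}-s\big)^2,
\]
which equals $e^{-6a}$ for $s=\sinh3a$. Finally put $x=re^{-a}=\sqrt{r^2+c^2}-c$, so that $r^2=x^2+2cx$. Integrating by parts in the last step,
\[
A(1)=\E e^{-6a}=\frac1{48}\int_0^\infty x^6(x+c)e^{-x^2/2-cx}\,dx=\frac18\int_0^\infty e^{-cx}x^5e^{-x^2/2}\,dx .
\]
This is the Laplace transform of the stated density.
\end{proof}

The mean of this density is $15\sqrt{2\pi}/16$, which agrees with the value $6c_3$ from Corollary \ref{mean}.

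\subsection{Increasing patterns}
If $\pi_n$ is uniform in $\avn{12\cdots(d+1)}$, then $\tau=n+1-\pi_n$ is uniform in $\avn{\rho_d}$. The fixed points of $\pi_n$ become the points of $\tau$ in the cells $(x,n+1-x)$. We find them by following $w$ along the antidiagonal.

\begin{proof}[Proof of Theorem \ref{increasing}]
Let $m=\lfloor n/2-n^{2/3}\rfloor$ and $J=n-2m$. Consider the position $\lambda=\lambda^m$ of the bridge and its letters $(a_i,b_i)$ for $m<i\le n-m$. Let $Q$ be the law under which these letters are independent and uniform, and $\lambda$ is independent of them with mass function $q_m(\lambda)=p_m(0,\lambda)^2/p_{2m}$. We set $q_m=0$ off $W_0$. Lemma \ref{lclt} shows that $\lambda/\sqrt{n/(2d)}\dto G$ under $Q$, and that
\begin{equation}\label{shift}
\sup_{z\in\Z^d\cap V,\ |z|\le2n^{0.4}}\ \sum_\lambda|q_m(\lambda+z)-q_m(\lambda)|\to0 .
\end{equation}

Let $E$ be the event that the following hold:
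\begin{itemize}
\item $|\lambda|\le n^{0.6}$, and $\lambda_l-\lambda_{l+1}\ge n^{0.45}$ for all $l<d$;
\item for all $m\le x\le n-m$, both $\sum_{m<i\le x}e_{a_i}$ and $\sum_{m<i\le x}e_{b_i}$ lie within distance $n^{0.4}$ of $\frac{x-m}{d}(1,\dots,1)$.
\end{itemize}
Then $Q(E)\to1$, by the convergence of $\lambda$ and Kolmogorov's inequality. On $E$, for large $n$, the path stays in $W$ and ends at a point $\mu$ with $|\mu-\lambda|\le2n^{0.4}$. By \eqref{transfer}, the density of the true law with respect to $Q$ on $E$ is
\[
\frac{p_{2m}}{p_n}\cdot\frac{p_m(0,\mu)}{p_m(0,\lambda)} .
\]
The first factor is at least one by \eqref{char}. The second tends to one in $Q$-probability by Lemma \ref{lclt}. Hence the true law is within $o(1)$ of $Q$ in total variation.

For $m\le x,y\le n-m$ define
\[
\tilde w(x,y)=\lambda+\sum_{m<i\le x}e_{a_i}-\sum_{m<i\le y}e_{b_i}.
\]
We have $w=\tilde w$ when $x-y\in\{0,1\}$. On $E$, for large $n$, every $\tilde w(x,y)$ has distinct coordinates. Applying Lemma \ref{cell}(ii) one diagonal at a time then gives $w=\tilde w$ on the whole square.

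Let $v^j=\tilde w(m+j,n-m-j)$ for $0\le j\le J$. On $E$, all coordinates of $v^0$ are negative and all coordinates of $v^J$ are positive. Since $w$ is increasing in $x$ and decreasing in $y$, the vector $w(x-1,n-x)$ has no zero coordinate when $x\le m$ or $x>n-m$. By Lemma \ref{cell}(i), such $x$ are not fixed by $\pi_n$. By the same lemma, $m+j$ is fixed, for $1\le j\le J$, exactly when $v_l^{j-1}=-1$ and $v_l^j=1$ for some $l$.

Under $Q$, the increments $v^j-v^{j-1}=e_{a_{m+j}}+e_{b_{n-m-j+1}}$ are independent and identically distributed. The starting point $v^0=\lambda-\sum_ie_{b_i}$ depends on them. To remove this dependence, fix a vector $z_n\in\Z^d$ with sum $J$ and all coordinates within $1$ of $J/d$. Conditioning on the letters and using \eqref{shift}, we may replace $v^0$ by $\lambda-z_n$ at a cost of $o(1)$ in total variation. After this replacement $(v^j)$ is a random walk with increments independent of $\lambda$, and we extend it to all $j\ge0$.

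Condition on a value of $\lambda$ that satisfies the first condition in $E$. Let $T_l=\min\{j:v^j_l\ge0\}$ and $T_0=0$. Each coordinate is nondecreasing with drift $2/d$. So, uniformly in such $\lambda$, with probability tending to one we have $T_1<\dots<T_d\le J$ and
\begin{equation}\label{times}
m+T_l-\frac n2=-\frac{d\lambda_l}2+O(n^{0.4}),\qquad v_l^{T_{l-1}}\le-n^{0.4}\qquad(1\le l\le d).
\end{equation}
Coordinate $l$ produces a fixed point, necessarily at $m+T_l$, if and only if it jumps over $0$. Its nonzero increments take the values $1$ and $2$ and have mean
\[
\frac{2/d}{2/d-1/d^2}=\Big(1-\frac1{2d}\Big)^{-1}.
\]
By the renewal theorem, the probability of jumping over $0$ tends to $1/(2d)$ as the starting point tends to $-\infty$. Now apply the strong Markov property at $T_0,\dots,T_{d-1}$ and use \eqref{times}. The indicators of the $d$ jumps converge, uniformly in $\lambda$, to independent Bernoulli$(1/(2d))$ variables. Jointly with this, \eqref{times} shows that the locations $(m+T_l-n/2)/\sqrt{dn/8}$ converge to $-G_l$. The sets $\{-G_l\}$ and $\{G_l\}$ have the same law, which completes the proof.
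\end{proof}

\begin{thebibliography}{99}

\bibitem{Biane} P. Biane, Quantum random walk on the dual of $SU(n)$, \emph{Probab. Theory Related Fields} 89 (1991).

\bibitem{Borga} J. Borga, Local convergence for permutations and local limits for uniform $\rho$-avoiding permutations with $|\rho|=3$, \emph{Probab. Theory Related Fields} 176 (2020).

\bibitem{CP} A. Chelikavada and H. Panzo, Limit theorems for fixed point biased permutations avoiding a pattern of length three, \emph{Discrete Math. Theor. Comput. Sci.} 28:2 (2026).

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).

\bibitem{Dyson} F. J. Dyson, A Brownian-motion model for the eigenvalues of a random matrix, \emph{J. Math. Phys.} 3 (1962).

\bibitem{EP} S. Elizalde and I. Pak, Bijections for refined restricted permutations, \emph{J. Combin. Theory Ser. A} 105 (2004).

\bibitem{Gaudin} M. Gaudin, Boundary energy of a Bose gas in one dimension, \emph{Phys. Rev. A} 4 (1971).

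\bibitem{Grabiner} D. J. Grabiner, Brownian motion in a Weyl chamber, non-colliding particles, and random matrices, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35 (1999).

\bibitem{Gutkin} E. Gutkin, Integrable systems with delta-potential, \emph{Duke Math. J.} 49 (1982).

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices with complex Gaussian entries, \emph{Expo. Math.} 21 (2003).

\bibitem{HRS2} C. Hoffman, D. Rizzolo and E. Slivken, Pattern-avoiding permutations and Brownian excursion, Part II: fixed points, \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{HRS3} C. Hoffman, D. Rizzolo and E. Slivken, Fixed points of 321-avoiding permutations, arXiv:1607.08742.

\bibitem{HRS4} C. Hoffman, D. Rizzolo and E. Slivken, Scaling limits of permutations avoiding long decreasing sequences, arXiv:1911.04982.

\bibitem{Kratt} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006).

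\bibitem{vL} M. A. A. van Leeuwen, An analogue of jeu de taquin for Littelmann's crystal paths, \emph{S\'em. Lothar. Combin.} 41 (1998).

\bibitem{MP} S. Miner and I. Pak, The shape of random pattern-avoiding permutations, \emph{Adv. in Appl. Math.} 55 (2014).

\bibitem{MRS} S. Miner, D. Rizzolo and E. Slivken, Asymptotic distribution of fixed points of pattern-avoiding involutions, \emph{Discrete Math. Theor. Comput. Sci.} 19:2 (2017).

\bibitem{PR} J. Park and D. Rizzolo, Limit theorems for fixed point biased pattern avoiding involutions, arXiv:2512.25006.

\bibitem{PRW} S. Pfannerer, M. Rubey and B. Westbury, Promotion on oscillating and alternating tableaux and rotation of matchings and permutations, arXiv:1804.06736.

\bibitem{Pinsky} R. G. Pinsky, The infinite limit of random permutations avoiding patterns of length three, \emph{Combin. Probab. Comput.} 29 (2020).

\bibitem{Rains} E. M. Rains, Increasing subsequences and the classical groups, \emph{Electron. J. Combin.} 5 (1998).

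\bibitem{Regev} A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. in Math.} 41 (1981).

\bibitem{RSZ} A. Robertson, D. Saracino and D. Zeilberger, Refined restricted permutations, \emph{Ann. Comb.} 6 (2002).

\bibitem{Stem} J. R. Stembridge, Rational tableaux and the tensor algebra of $gl_n$, \emph{J. Combin. Theory Ser. A} 46 (1987).

\bibitem{Vatter} V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, \emph{Discrete Math. Theor. Comput. Sci.} 28:1 (2026), arXiv:2602.16355.

\end{thebibliography}

\end{document}
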